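\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Exact Infrared Phase Factors}
\vspace{0.2cm}

{\Large\bf for a Recoiling Scalar Charge}
\vspace{1.0cm}

{\large\bf Abstract}
\end{center}

We study a charge with relativistic kinetic energy coupled to the quantized radiation field, with an ultraviolet cutoff and without pair creation. Using neither the eikonal approximation nor weak coupling, we prove that the Green's functions of the charged line, divided by the path-ordered phase factor, converge at large Euclidean or complex times. This holds for every coupling and almost all momenta, also in the presence of spin, and gives the exact infrared exponents of the propagator and the vertex function.

\vspace{1.0cm}
{\large\bf 1.\, Introduction}
\vspace{0.5cm}

A charge cannot change its velocity without radiating infinitely many soft photons, and its Green's functions therefore have branch points in place of poles. Bloch and Nordsieck${}^{[1]}$ explained this radiation with a model in which the charge does not recoil. The infrared singularities of the perturbation series were later found to exponentiate in the same way${}^{[2],[3],[4]}$, and Chung${}^{[5]}$ and Kulish and Faddeev${}^{[6]}$ absorbed them into coherent photon clouds. Kubo${}^{[7]}$ wrote the exponential as the vacuum value of a path-ordered phase factor. Pimentel and Tomazelli${}^{[8]}$ carried his method over to scalar QED and obtained the factorization of the propagator and the vertex function. Their derivation discards pair creation and replaces the current operator by that of a uniformly moving charge. The error of this replacement is not estimated.

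A recent treatment of the scalar case, by Semenoff and Waterfield${}^{[9]}$, obtains the exponents by resumming perturbation theory, and argues from the soft-photon theorems that they are exact at one loop. Korneev and Frolov${}^{[10]}$ have a convergent expansion about a solvable soft Hamiltonian for the Nelson model, but only at finite times.

Rigorous work has concentrated on dressed one-particle states and their scattering. Following Fr\"ohlich${}^{[11]}$ and Pizzo${}^{[12]}$, such states were constructed at weak coupling by Chen, Fr\"ohlich and Pizzo${}^{[13]}$ in non-relativistic QED, and by K\"onenberg and Matte${}^{[14]}$ with relativistic kinetic energy. Hasler and Siebert${}^{[15]}$ proved their existence at all couplings in non-relativistic QED and, with Hinrichs${}^{[16]}$, in the Nelson model. The convergence rates known at weak coupling give access to overlaps of infrared-regularized ground states. Norm estimates of this kind fail when the exponent is large, since the quantity sought is then smaller than the error. To our knowledge, the asymptotic behavior of the Green's functions of a recoiling charge has not been proved at any non-zero coupling.

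Here we remove the no-recoil approximation. We still omit pairs, and we fix an ultraviolet cutoff. For every coupling and almost all momenta, we prove that the ratio of an $n$-point function to the phase factor tends to a product of infrared-finite form factors. The path has the exact velocities of the interacting particle, and its segments may become long at unrelated rates. The proof gives a convergent series for the ratio, whose terms are bounded uniformly in time.

Section 2 describes the Hamiltonian and its mass shell, and section 3 introduces the Green's functions and the dressing. The factorization is derived in section 4, where it is stated as Eq.~(25). In section 5 we show that the limit does not vanish identically and evaluate the exponents.

\vspace{1.0cm}
{\large\bf 2.\, The linearized Hamiltonian for the scalar charge}
\vspace{0.5cm}

We use the Coulomb gauge and take the ultraviolet cutoff as the unit of energy. The symbol $k$ denotes a photon momentum together with a polarization; $\int dk$ runs over $|k|\le1$ and sums the polarizations. The Hilbert space ${\cal H}$ is the product of a finite-dimensional spin space and the photon Fock space, and ${\cal D}$ is the subspace of vectors with finitely many photons. We write $H_f$, $P_f$ and ${\cal N}$ for the energy, momentum and number of the photons, and $\Phi(g)=\int dk\,[g(k)a^\dagger(k)+g(k)^\dagger a(k)]$. At total momentum $P$ the Hamiltonian is
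\[
\begin{gathered}
H(P)=K(\Pi)+H_0\,,\qquad K(\Pi)=\sqrt{\Pi^2+m^2}\,,\\
\Pi=P-P_f-\Phi(G)\,,\qquad H_0=H_f+\Phi(M)\,.
\end{gathered}\tag{1}
\]
Here $G(k)=e\,\varepsilon(k)/\sqrt{16\pi^3|k|}$, with real polarization vectors, so that $\Phi(G)=eA(0)$. The values of $e$ and $m>0$ are arbitrary. The spin matrix $M(k)$ is any measurable function with $\|M(k)\|\le C|e||k|^{1/2}$. It vanishes for a scalar and otherwise describes magnetic and higher moments. This is the semi-relativistic Pauli-Fierz model${}^{[17]}$, with the spin coupled outside the square root.

We linearize the square root, as is done with Dirac matrices in Refs.~[14] and [17], but by means of Duffin-Kemmer matrices${}^{[18]}$. For $a=1,2,3$, let $\beta_a$ be the $4\times4$ matrix with entries 1 at $(0,a)$ and $(a,0)$, and zeros elsewhere. The operator $\beta\cdot\Pi$ has norm at most $C(n+1)$ on states with up to $n$ photons, and adds at most one photon. Thus ${\cal D}$ consists of analytic vectors and $\beta\cdot\Pi$ is essentially self-adjoint on it. We define $\Pi^2=[(\beta\cdot\Pi)^2]_{00}$. The square root is operator monotone, so $K\le C(H_f+1)$, and $H(P)$ is a closed form on the domain of $H_f^{1/2}$, with core ${\cal D}$.

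Put $\mu=\sqrt{m^2+y^2}$ and $R_q=(\beta\cdot(\Pi+q)-i\mu)^{-1}$ for real $q$. Since $[R_0]_{00}=i\mu(K^2+y^2)^{-1}$, we have
\[
K_q\equiv K(\Pi+q)=\frac2\pi\int_0^\infty dy\,\Big(1-\frac{y^2}{i\mu}[R_q]_{00}\Big)\,.\tag{2}
\]
The spatial current between two momenta, in the direction of a unit vector $w$, is
\[
w\cdot V(q',q)=\frac2\pi\int_0^\infty dy\,\frac{y^2}{i\mu}\,[R_{q'}\,\beta\cdot w\,R_q]_{00}\,.\tag{3}
\]
For $V\equiv V(0,0)$ the integrand equals $2y^2(K^2+y^2)^{-1}\,w\cdot\Pi\,(K^2+y^2)^{-1}$. We insert $\pm w\cdot\Pi\le(K^2-m^2)^{1/2}$ in it, and use $\|R_q-R_0\|\le|q|/\mu^2$ for the other momenta. This gives
\[
\pm w\cdot V\le1-\frac{m^2}{2K^2}\,,\qquad
\|w\cdot(V(q',q)-V)\|\le\frac{|q|+|q'|}m\,.\tag{4}
\]
The same bounds hold for truncated integrals. The integral for $V$ converges strongly, because its integrand applied to $\psi$ has norm at most $2\|K\psi\|/\mu^2$. The resolvent formula gives the Ward identity $K_{q'}-K_q=(q'-q)\cdot V(q',q)$. Hence $\nabla K_q=V(q,q)$ and
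\[
\|K_q-K_0\|\le|q|\,,\qquad\|K_q-K_0-q\cdot V\|\le q^2/m\,.\tag{5}
\]

We shall also shift $\Pi$ by matrices $q+Y$ acting on an auxiliary space, with $q$ real and diagonal and $Y$ strictly triangular. The Neumann series in $Y$ then terminates, and (2) and (3) still define $K$ and the current. The term of $K$ linear in $Y$ has the elements $Y_{ab}\cdot V(q_a,q_b)$. The term of order $l\ge2$ has norm at most $\|\beta\cdot Y\|^lm^{1-l}$. If $\|\beta\cdot Y\|\le m/2$, these higher terms add up to at most $2\|\beta\cdot Y\|^2/m$, and the current is bounded independently of $q$ and $Y$ at fixed momentum transfer.

Now let $E(P)$ be the bottom of the spectrum of $H(P)$. By (5), $E$ is Lipschitz with constant 1, and $S(P)=P^2/m-E(P)$ is convex. We call $P$ {\it $L$-regular} if, for some $v$ and all $q$,
\[
E(P+q)\ge E(P)+v\cdot q-Lq^2\,,\tag{6}
\]
and {\it regular} if this holds for some $L$. Convexity of $S$ then forces $v=\nabla E(P)$, the velocity of the interacting particle.

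Almost every $P$ is regular. Indeed, the Laplacian of $S$ is a positive measure whose mass in a given ball is bounded independently of $e$. Let ${\cal M}$ be the supremum of its averages over balls about $P$ of radius at most 1. After a supporting plane at $P$ is subtracted, $S$ is non-negative and subharmonic, with mean at most ${\cal M}t^2/6$ on the sphere of radius $t\le1$. Therefore $S(P+q)\le6{\cal M}q^2$ for $|q|\le1/2$, and the Lipschitz bound covers larger $q$. By the Hardy-Littlewood maximal inequality, the momenta in a given ball which are not $L$-regular have measure at most $C/L$, with $C$ independent of $e$ and $L$.

Two properties of the mass shell drive the proof. The first excludes Cherenkov emission. If $\bar K\ge E(P)-\inf H_0$, then for all $p$
\[
H(P-p)-E(P)\ge-(1-2\delta)|p|\,,\qquad\delta=m^2/4\bar K^2\,.\tag{7}
\]
To see this, take a state with mean energy below $E(P)$ at momentum $P-p$, and move the momentum towards $P$ until the mean energy reaches $E(P)$. On the way $\langle K\rangle\le\bar K$. By (4) and Jensen's inequality the energy grows at a rate of at most $1-m^2/2\bar K^2$, which proves (7). In particular $|v|\le1-2\delta$.

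The second controls the deviation $X=V-v$ of the current from its eikonal value. Put $h=H(P)-E(P)$ and $L'=L+1/m$. From (5) and (6) we get $\pm u\,w\cdot X\le h+L'u^2$ for every $u>0$, and hence
\[
|\langle\varphi,w\cdot X\psi\rangle|\le u^{-1}\|(h+L'u^2)^{1/2}\varphi\|\,\|(h+L'u^2)^{1/2}\psi\|\,.\tag{8}
\]
This is an operator form of the second-order perturbation argument which Refs.~[15] and [16] apply to ground states.

Eqs.~(2)--(5) and (7) remain valid if $G$ and $M$ are replaced by other functions bounded by $C|k|^{-1/2}$, with $G$ real. We may also add constants to $\Pi$, and Hermitian spin matrices or a positive multiple of ${\cal N}$ to $H_0$.

\vspace{1.0cm}
{\large\bf 3.\, The infrared dressing}
\vspace{0.5cm}

Let $P_1,\dots,P_N$ be $L$-regular momenta, with energies $E_j$ and velocities $v_j$, and put $h_j=H(P_j)-E_j$. Let $0=t_0<\dots<t_N$ and $T_j=t_j-t_{j-1}$. The Green's function of the charged line is
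\[
{\cal G}=\langle\xi',\,e^{-\zeta T_Nh_N}J_{N-1}\cdots J_1\,e^{-\zeta T_1h_1}\xi\rangle\,,
\qquad|\zeta|=1\,,\quad\kappa\equiv{\rm Re}\,\zeta>0\,.\tag{9}
\]
It is the propagator for $N=1$ and the three-point function for $N=2$. Euclidean time corresponds to $\zeta=1$, and real time with Feynman's prescription to a fixed $\zeta$ close to $i$.

We choose a scale $0<r\le1$ and require that $\xi$ and $\xi'$ contain no photons with $|k|<r$. The bare particle is such a state, and these states become dense as $r\to0$. Each vertex $J_j$ is either the current $w\cdot V(P_{j+1}-P_j,0)$ formed at $P_j$, or a bounded operator on the spin and the photons with $|k|>r$. The second class contains the identity, which represents the charge density. We set $J_0=J_N=1$.

Constants may depend on $m$, $L$, $N$ and $\kappa$, on the bound for $M$, and on upper bounds for $|e|$, $|P_j|$ and the norms of the states and vertices. Unless stated otherwise they depend on nothing else.

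For $0\le\sigma<r$ we define the Kulish-Faddeev clouds and their jumps by
\[
\omega_j=|k|-v_j\cdot k\,,\qquad
f_j=1_{\sigma<|k|<r}\,\frac{v_j\cdot G}{\omega_j}\,,\qquad d_j=f_{j+1}-f_j\,,\tag{10}
\]
with $v_0=v_{N+1}=0$. Then $\sum_{j=0}^Nd_j=0$ and $|d_j|\le C|e||k|^{-3/2}$. Let $\omega(t)=\omega_j$ on the $j$-th segment and $\Omega_{ij}=|\int_{t_i}^{t_j}\omega(t)\,dt|$. The phase factor ${\cal W}$ is given by
\[
\ln{\cal W}=-\frac12\sum_{i,j}\int dk\,d_id_j\,e^{-\zeta\Omega_{ij}}
=\sum_{i<j}\int dk\,d_id_j\,(1-e^{-\zeta\Omega_{ij}})\,.\tag{11}
\]
The last form is finite at $\sigma=0$. It is what the time integrations in $\langle0|T\exp(ie\int dx\cdot A)|0\rangle$ give for the broken line with velocities $v_j$ and durations $-i\zeta T_j$, if photons with $|k|<r$ are kept and the mass renormalization $\exp(\zeta\sum_jT_j\int dk\,\omega_jf_j^2)$ is removed.

The parameter $\sigma$ regularizes only the dressing; ${\cal G}$ does not depend on it. For $\sigma>0$ the unitary operator $W(f)=\exp\int dk\,f(a^\dagger-a)$ satisfies $W^\dagger aW=a+f$. Denoting conjugation with $W(f_j)$ by a hat, we find
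\begin{gather}
\hat\Pi_j=P_j-P_f-\Phi(D_j)-\int dk\,(kf_j^2+2Gf_j)\,,\qquad D_j=G+kf_j\,,\tag{12}\\
\hat H_{0j}=H_f+\Phi(|k|f_j+M)+\int dk\,\big(|k|f_j^2+f_j(M+M^\dagger)\big)\,.\tag{13}
\end{gather}
The clouds are chosen so that $|k|f_j=v_j\cdot D_j$ on the shell $\sigma<|k|<r$.

These formulas also define $\hat h_j=K(\hat\Pi_j)+\hat H_{0j}-E_j$ and $\hat J_j$ for $\sigma=0$. As $\sigma\to0$, $\beta\cdot\hat\Pi$ converges on ${\cal D}$. Its resolvents thus converge strongly, and $K(\hat\Pi)$ converges on ${\cal D}$. By dominated convergence in $y$, the currents and all terms of the Neumann series converge strongly. The operators $(H_f+1)^{-1/2}(\hat h+C)(H_f+1)^{-1/2}$ are uniformly bounded, uniformly positive and strongly convergent. Their inverses, and hence the resolvents and semigroups of $\hat h$, converge strongly as well. The same holds with real shifts of $\hat\Pi$. Consequently $\hat h\ge0$, (7) and (8) hold for the dressed operators at all $\sigma\ge0$.

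We next need the pull-through formula${}^{[11]}$, in a form that can be iterated; for a different iteration see Ref.~[19]. The commutation relations give
\[
a(k)\hat\Pi=(\hat\Pi-k)a(k)-D(k)\,,\qquad a(k)\hat H_0=(\hat H_0+|k|)a(k)+|k|f(k)+M(k)\,.
\]
Regard $\psi$ and $a(k)\psi$ as the components $|0\rangle$ and $|1\rangle$ of a two-level system, and put $n=|1\rangle\langle1|$ and $\tau=|1\rangle\langle0|$. The pair is then transformed according to
\[
\hat\Pi\to\hat\Pi-kn-D(k)\tau\,,\qquad\hat H_0\to\hat H_0+|k|n+\big(|k|f(k)+M(k)\big)\tau\,.\tag{14}
\]

The same substitution applies to the currents and to the evolution operators, even if they already contain triangular matrix shifts depending smoothly on time. To prove this, let $k$ range over the shell or over the whole ball, and let $\Gamma\subset{\cal H}\oplus L^2(dk;{\cal H})$ be the graph of the closed operator $\psi\mapsto a(\cdot)\psi$. We must show that the substituted operators preserve $\Gamma$.

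The pairs with $\psi\in{\cal D}$ are dense in $\Gamma$. On them the exponential series of the substituted $\beta\cdot\hat\Pi$ and $\hat H_0$ converge with a common radius. So the group generated by the first and the semigroup generated by the second preserve $\Gamma$. The group grows at most polynomially, its non-self-adjoint part being triangular. Hence the resolvents in (2) preserve $\Gamma$, and so do the currents and the operator $K$ with its integral cut at $y=y_0$. This truncated $K$ is bounded, and the Dyson series shows that the corresponding evolution preserves $\Gamma$. As $y_0\to\infty$, the diagonal part of the generator increases as a form to the full one, while the triangular part converges strongly and boundedly. The evolution therefore converges strongly, and the rule follows.

\vspace{1.0cm}
{\large\bf 4.\, Factorization of the phase factor}
\vspace{0.5cm}

Take $\sigma>0$ and, with $U_j=e^{-\zeta T_j\hat h_j}$ and $0\le s\le1$, consider
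\[
{\cal A}(s)=\langle\xi',\,W(-sd_N)\,U_N\,W(-sd_{N-1})\hat J_{N-1}\cdots W(-sd_1)\hat J_1\,U_1\,W(-sd_0)\,\xi\rangle\,.\tag{15}
\]
Then ${\cal A}(1)={\cal G}$, while ${\cal A}(0)$ is the amplitude between fully dressed states. A derivative in $s$ brings down one photon. To keep track of such photons we introduce {\it tags}.

A tag is a two-level system with a label $\theta=(k,j,\pm,s')$, where $k$ lies in the shell, $0\le j\le N$ and $0\le s'\le1$. We say that it is attached to vertex $j$. A tag of type $+$ starts in $|0\rangle$ at $t=0$ and is projected on $|1\rangle$ just after $\hat J_j$; for it $\tau=|1\rangle\langle0|$. A tag of type $-$ starts in $|1\rangle$ just after $\hat J_j$ and is projected on $|0\rangle$ at $t_N$; for it $\tau=|0\rangle\langle1|$. The two types carry the classical fields
\[
\alpha_+(t)=-s'\sum_{t_l<t}d_l(k)\,e^{-\zeta\int_{t_l}^t\omega}\,,\qquad
\alpha_-(t)=s'\sum_{t_l>t}d_l(k)\,e^{-\zeta\int_t^{t_l}\omega}\,.\tag{16}
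\]

The amplitude ${\cal A}_{\theta_1\dots\theta_n}(s)$ is obtained from (15) by replacing $U_j$ with the evolution $\dot\psi=-\zeta{\bf h}(t)\psi$, where
\[
\begin{aligned}
{\bf h}(t)={}&K\Big(\hat\Pi_j-\sum_i\big[k_in_i+D^i(t)\tau_i\big]\Big)+\hat H_{0j}-E_j\\
&+\sum_i\Big[|k_i|n_i+\big(v_j\cdot D^i(t)+M^i\big)\tau_i\Big]\,.
\end{aligned}\tag{17}
\]
The sums run over the tags present at time $t$. For the $i$-th tag, $n_i$ is the projection on $|1\rangle$, $D^i(t)=D_j(k_i)+k_i\alpha^i(t)$ with $\alpha^i$ its field (16), and $M^i$ is $M(k_i)$ or $M(k_i)^\dagger$ for type $+$ or $-$. A current vertex receives the same shift of $\hat\Pi_j$, taken at $t_j-0$. Notice that $|D^i|\le C|k_i|^{-1/2}$.

Let us differentiate this amplitude in $s$, keeping the labels fixed. By section 3, all vectors which occur lie in the domain of the annihilation operators on the shell. Let $\psi$ be the vector arriving at $W=W(-sd_j)$, and $\varphi$ the dual vector propagated back from $\xi'$. That factor contributes
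\[
\int dk\,d_j(k)\Big[\langle\varphi,Wa(k)\psi\rangle-\langle a(k)\varphi,W\psi\rangle-s\,d_j(k)\langle\varphi,W\psi\rangle\Big]\,.\tag{18}
\]

In the first term we follow the pair $(\psi,(a(k)-\alpha_+)\psi)$ from $t=0$, with $s'=s$. Its second component starts from zero, since $a(k)\xi=0$. The jumps of $\alpha_+$ cancel the shifts of $a(k)$ by the Weyl operators, so that these act on both components alike. Between vertices we conjugate (14) with $1-\alpha_+\tau$, which turns $n$ into $n+\alpha_+\tau$, and use $\dot\alpha_+=-\zeta\omega\alpha_+$. In the argument of $K$, $D$ becomes $D+k\alpha_+$. Outside $K$, the coefficient of $\tau$ becomes
\[
v\cdot D+M+(|k|-\omega)\alpha_+=v\cdot(D+k\alpha_+)+M\,.
\]
This is (17) with one more tag of type $+$. The same argument for the adjoint evolution turns the second term of (18) into a tag of type $-$. The numerical terms left over add up to
\[
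\sum_j\int dk\,d_j\big[\alpha_+(t_j-0)-\alpha_-(t_j+0)-s\,d_j\big]=2s\ln{\cal W}\,.
\]
We thus obtain the exact equation
\[
\frac d{ds}\Big[{\cal W}^{-s^2}{\cal A}_{\theta_1\dots\theta_n}(s)\Big]
=\int d\theta\;{\cal W}^{-s^2}{\cal A}_{\theta_1\dots\theta_n\theta}(s)\,,\qquad
\int d\theta\equiv\sum_{j,\pm}\pm\int dk\,d_j(k)\,,\tag{19}
\]
in which the new tag has $s'=s$.

We now bound an amplitude with $n$ tags uniformly in the times. For a tag attached to vertex $j_i$ put
\[
z_i(t)=\frac{c\,|k_i|}{n}\,e^{-\kappa\delta|k_i||t-t_{j_i}|}\,,\qquad
\eta(t)=\sum_iz_i(t)\,|k_i|^{-1/2}\,,\tag{20}
\]
and multiply the evolving vector by $z_i^{\pm n_i}$, according to the type of the tag. This replaces $\tau_i$ by $z_i\tau_i$ and adds $\kappa\delta\rho\,\psi$ to $\dot\psi$, where $\rho=\sum_i|k_i|n_i$. The original amplitude is the rescaled one times $\prod_in/(c|k_i|)$. The triangular shift of $\hat\Pi$ now obeys $\|\beta\cdot Y\|\le C\eta\le Cc$. We fix $c$, independently of $\kappa$, so that this is at most $m/2$.

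Write the rescaled operator (17) as ${\bf h}_0+B(t)$, where ${\bf h}_0$ is diagonal in the tags. By (7), ${\bf h}_0\ge2\delta\rho$, and by (5), ${\bf h}_0\ge\hat h_j$. Therefore
\[
{\bf g}\equiv{\bf h}_0-\delta\rho\ \ge\ \tfrac12{\bf h}_0\ \ge\ \tfrac14\hat h_j+\tfrac12\delta\rho\,.\tag{21}
\]
The part of $B$ linear in the $\tau_i$ is $\sum_iz_i\,[M^i-D^i\cdot(V^i-v_j)]\,\tau_i$. Here $V^i$ is the current between the two momenta connected by $\tau_i$. We split $V^i-v_j=X+(V^i-V)$. Since $\tau_i$ commutes with $X$ and $\hat h_j$, minimizing (8) over $u$ gives
\[
|\langle\psi,w\cdot X\tau_i\psi\rangle|\le2\sqrt{L'}\,\|\psi\|\,\|\hat h_j^{1/2}\psi\|\,.
\]
By (4), $V^i-V$ has norm at most $C\min(1,\rho)\le C\rho^{1/2}$, with $\rho$ taken in the sector where $n_i=1$. Hence $|\langle\psi,w\cdot(V^i-V)\tau_i\psi\rangle|\le C\|\psi\|\,\|\rho^{1/2}\psi\|$. The higher terms of $B$ have norm at most $C\eta^2$. Altogether,
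\[
|\langle\psi,B\psi\rangle|\le C\eta\,\|\psi\|\,\|{\bf g}^{1/2}\psi\|+C\Big(\eta^2+\sum_iz_i\Big)\|\psi\|^2\,.\tag{22}
\]

The first term is absorbed by the damping:
\[
\frac12\frac d{dt}\|\psi\|^2\le-\kappa\langle\psi,{\bf g}\psi\rangle+|\langle\psi,B\psi\rangle|
\le C\Big(\eta^2+\sum_iz_i\Big)\|\psi\|^2\,.
\]
Each of the $n$ terms of $\eta$ has $L^2(dt)$ norm at most $C/n$, and each $z_i$ has integral at most $C/n$. The total growth of $\|\psi\|$ is therefore bounded by a constant. The Weyl operators are unitary and the vertices are bounded, so that
\[
|{\cal A}_{\theta_1\dots\theta_n}(s)|\le C\prod_{i=1}^n\frac{n}{c\,|k_i|}\,,\tag{23}
\]
uniformly in $n$, $s$, $\sigma$, $r$ and the times.

The point of (23) is that $\int dk\,|d_j|/|k|\le C|e|r^{1/2}$ converges in the infrared. Let us iterate (19), starting from $s=1$. The $n$ ordered integrations over $s$ give $1/n!$, which compensates $n^n$ up to an exponential. The $n$-th term is thus at most $C(C_0|e|r^{1/2})^n$, with $C_0$ independent of $\kappa$. The remainder has the same bound times $\max_s|{\cal W}^{-s^2}|$, which does not depend on $n$. If $C_0|e|r^{1/2}\le1/2$, as can be arranged for any $e$, we conclude that
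\[
\frac{\cal G}{\cal W}=\sum_{n=0}^\infty\ \int_{1>s_1>\dots>s_n>0}d^ns\int d\theta_1\cdots d\theta_n\;{\cal A}_{\theta_1\dots\theta_n}(0)\,,\tag{24}
\]
where $\theta_i$ has $s'=s_i$. No Weyl operators remain on the right. For fixed tags, each amplitude is a finite Dyson series whose factors converge strongly as $\sigma\to0$. By (23) and dominated convergence, (24) holds at $\sigma=0$, the value we use in the rest of this section.

It remains to let all $T_j\to\infty$. We first take $\zeta=1$; by (23) we may pass to the limit with the tags fixed. The rescaled generator is ${\bf g}+B(t)$, and $\|B(t)\|$ decays exponentially with the distance to the nearest vertex. Dropping $B$ at distances greater than $b$ from the vertices therefore causes an error which vanishes as $b\to\infty$, uniformly in the times.

The middle of segment $j$ then gives $e^{-(T_j-2b){\bf g}}$. By (21), this tends strongly to the projection $Q_j$ on the kernel of $\hat h_j$, times the projection of all tags on $|0\rangle$. Within distance $b$ of vertex $j$, $B$ converges in norm: $z_i\to0$ for the tags attached elsewhere, and $\alpha^i\to0$ for those attached to $j$. Letting $b\to\infty$, we find that the amplitude tends to a product of operators, one for each vertex. Each depends only on its own vertex and the tags attached to it, and obeys (23) with their number in place of $n$.

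The $s_i$ have disappeared, so their integration gives $1/n!$. Distributing the $n$ tags among the vertices turns this into one inverse factorial for each vertex, and the series becomes a product of convergent series $F_j$. The term of $F_j$ without tags is $Q_{j+1}\hat J_jQ_j$, where $Q_0=Q_{N+1}=1$. Finally, ${\cal G}/{\cal W}$ is analytic in the half-plane ${\rm Re}\,\zeta>0$, and (24) bounds it locally uniformly there, independently of the times. It has the same limit for all positive $\zeta$, and hence, by Vitali's theorem, for all $\zeta$. We have proved the following.

\vspace{0.3cm}
{\it Let the coupling be arbitrary, let $P_1,\dots,P_N$ be regular, and let $r\le1$ satisfy $C_0|e|r^{1/2}\le1/2$. For the states and vertices of section 3 and any ${\rm Re}\,\zeta>0$,}
\[
\lim_{T_1,\dots,T_N\to\infty}\frac{\cal G}{\cal W}=\langle\xi',F_N\cdots F_1F_0\,\xi\rangle\,,\qquad
\|F_j-Q_{j+1}\hat J_jQ_j\|\le C|e|r^{1/2}\,.\tag{25}
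\]
{\it The form factor $F_j=Q_{j+1}F_jQ_j$ involves only the vertex $J_j$ and the two adjacent momenta, and does not depend on $\zeta$.}

\vspace{1.0cm}
{\large\bf 5.\, The infrared exponents}
\vspace{0.5cm}

Eq.~(25) would be only an upper bound if its right side vanished identically. To exclude this we need ground states of $\hat h$ with few soft photons. We obtain them by compactness, in the manner of Refs.~[20], [15] and [16], whose results do not cover (1).

For $\sigma>0$ and $0<\nu\le1$, let $\Delta_\nu$ be the bottom of the spectrum of $\hat h+\nu{\cal N}$, and put $h_\nu=\hat h+\nu{\cal N}-\Delta_\nu$. The vacuum as a trial state gives $0\le\Delta_\nu\le C$. Also $\Delta_\nu\to0$ as $\nu\to0$, since $\hat h$ is unitarily equivalent to $h$ and ${\cal D}$ is a form core. Let $h_{\nu k}$ be $h_\nu$ with $\hat\Pi$ shifted by $-k$ and with $|k|+\nu$ added. By (5) and (7), $h_{\nu k}\ge c\,(h_\nu+|k|+\nu)$ for some $c>0$. The rule (14) gives
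\[
a(k)e^{-th_\nu}\psi=e^{-th_{\nu k}}a(k)\psi+\int_0^tdt'\,e^{-(t-t')h_{\nu k}}\,\Theta(k)\,e^{-t'h_\nu}\psi\,,
\]
where $\Theta=D\cdot V(-k,0)-|k|f-M$ has norm at most $C|e||k|^{-1/2}$. Take unit vectors $\psi_l$ in the spectral subspaces $h_\nu\le1/l$. Since $\nu{\cal N}\le h_\nu+\Delta_\nu$, letting $l\to\infty$ and then $t\to\infty$ shows that
\[
a(k)\psi_l-h_{\nu k}^{-1}\Theta(k)\psi_l\to0\quad\mbox{in }L^2(dk;{\cal H})\,.\tag{26}
\]
It follows that $\limsup_l\langle\psi_l,{\cal N}\psi_l\rangle\le C\ln(2/\nu)$. Using the $\psi_l$ as trial states gives $\Delta_{2\nu}\le\Delta_\nu+C\nu\ln(2/\nu)$. Summing over $\nu/2,\nu/4,\dots$, we get $\Delta_\nu\le C\nu\ln(2/\nu)$, uniformly in $\sigma$.

On the shell we have $\Theta=D\cdot X+O(|e||k|^{1/2})$. For $1/l\le\nu$, Eq.~(8) with $u^2=|k|+\nu+\Delta_\nu$ and $\hat h\le h_\nu+\Delta_\nu$ yields
\[
\|h_{\nu k}^{-1}\Theta(k)\psi_l\|^2\le\frac{Ce^2}{|k|}\left[\frac1{|k|+\nu}+\frac{\Delta_\nu}{(|k|+\nu)^2}\right]\,.\tag{27}
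\]
Now set $\sigma=\nu^2$, so that the region $|k|<\sigma$ contributes only $O(\nu^2)$ to the photon number. For each $\nu$ let $\psi^\nu$ be a $\psi_l$ with $1/l\le\nu$ and with the norm in (26) at most $\nu$. As $\nu\to0$, the mean number of photons with $|k|<r'\le r$ in $\psi^\nu$ is at most $Ce^2r'+o(1)$, and the total mean number stays bounded.

For $|k|>r'$, the function $h_{\nu k}^{-1}\Theta(k)\psi^\nu$ is a sum of components of $G(k)$ and $M(k)$, multiplied by vectors which are bounded and Lipschitz in $k$ on either side of $|k|=r$. At fixed $r$ and $r'$ these bounds are uniform in $\nu$ and in $P$, for $L$-regular $P$ in a bounded set. We approximate the vectors by step functions. This gives a finite-dimensional space of one-photon states, independent of $\nu$ and $P$, outside which the mean photon number is as small as we wish. Together with the bound on the total number, this shows that a sequence of the $\psi^\nu$ converges in norm, and that the limits for all such $P$ lie in one compact set.

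The mean of $\hat h$ in $\psi^\nu$ is at most $\Delta_\nu+\nu\to0$, and $e^{-\hat h}$ converges strongly as $\sigma\to0$. At $P_j$ the limit is therefore a unit vector $\phi_j$ with
\[
Q_j\phi_j=\phi_j\,,\qquad\|\phi_j-\xi_j\|\le C|e|r^{1/2}\,,\tag{28}
\]
where $\xi_j$ is the part of $\phi_j$ without photons below $r$. This makes the limit (25) non-zero in three situations.

First, at any coupling and any regular momenta, take $r$ small, $\xi=\xi_1$ and $\xi'=\xi_N$. Let $J_j=|\xi_{j+1}\rangle\langle\xi_j|$ on the spin and the photons above $r$. The limit is then $1+O(|e|r^{1/2})$. For the propagator there is no vertex to choose.

Second, at any coupling, take the charge density $J_1=1$, with $N=2$ and $\xi=\xi'=\xi_2$. The limit is $\|Q_1\phi_2\|^2+O(|e|r^{1/2})$. Fix a small $r$ and let $P_2\to P_1$ through $L$-regular momenta, as is possible for almost every $P_1$ with some $L$. Then $v_2\to v_1$ by the convexity of $S$, and $e^{-\hat h_2}\to e^{-\hat h_1}$ strongly, as in section 3. Every limit point of $\phi_2$ is thus a ground state of $\hat h_1$, and compactness gives $\|Q_1\phi_2\|\to1$. So the charge form factor is non-zero at small momentum transfer.

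Third, for a scalar at weak coupling, take $r=1$, the bare particle for $\xi$ and $\xi'$, and all $J_j=1$. The $\xi_j$ are multiples of the bare state, and the limit is $1+O(e)$. This holds for all $L$-regular momenta in a given ball, and hence outside a set of measure $C/L$, once $e$ is small enough.

We turn to the phase factor itself, at $\sigma=0$. Let $\hat k=k/|k|$, and let $I_j$ be the part of $v_{j+1}/(1-v_{j+1}\cdot\hat k)-v_j/(1-v_j\cdot\hat k)$ transverse to $\hat k$. The ratio $\Omega_{ij}/|k|$ depends on $k$ only through $\hat k$, and the radial integral in (11) gives
\[
\ln{\cal W}=\frac{e^2}{16\pi^3}\sum_{i<j}\int d\hat k\;I_i\cdot I_j\Big[\ln\frac{\zeta r\,\Omega_{ij}}{|k|}+\gamma_E\Big]+o(1)\,,\tag{29}
\]
where $\gamma_E$ is Euler's constant. Since $\sum_jI_j=0$, we have $\sum_{i<j}I_i\cdot I_j=-\frac12\sum_jI_j^2$. The angular integral is the familiar one${}^{[2],[3]}$,
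\[
\gamma(v_j,v_{j+1})\equiv\frac{e^2}{16\pi^3}\int d\hat k\;I_j^2=\frac{e^2}{2\pi^2}\,(\chi\coth\chi-1)\,,\tag{30}
\]
with $\chi$ the relative rapidity of the two velocities. If the $T_j$ are fixed multiples of $T\to\infty$, Eqs.~(25) and (29) therefore give
\[
{\cal G}=\big(Z+o(1)\big)\,(\zeta T)^{-\frac12\sum_{j=0}^N\gamma(v_j,v_{j+1})}\,,\tag{31}
\]
where $Z$ is a positive multiple of the limit in (25).

For the propagator, with $\xi'=\xi$ and $T_1=T$, the exponent is $-\gamma$, where $\gamma=\gamma(0,\nabla E(P))$. Karamata's theorem${}^{[21]}$ states that a positive measure on $[0,\infty)$ whose Laplace transform behaves as $ZT^{-\gamma}$ has mass asymptotic to $Z\lambda^\gamma/\Gamma(1+\gamma)$ in $[0,\lambda]$, as $\lambda\to0$. Whenever $Z\ne0$ we thus have, at the mass shell,
\[
\langle\xi,1_{[E,E+\lambda]}(H(P))\,\xi\rangle\sim\frac{Z\,\lambda^\gamma}{\Gamma(1+\gamma)}\,.\tag{32}
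\]
If also $\gamma<1$, integration of (31) over $T$ gives the branch point in momentum space,
\[
\langle\xi,(H(P)-p_0)^{-1}\xi\rangle\sim Z\,\Gamma(1-\gamma)\,(E-p_0)^{\gamma-1}\,,\qquad p_0\uparrow E\,.\tag{33}
\]
For the vertex function we divide by the propagators ${\cal G}_1$ and ${\cal G}_2$ of the two lines, which removes the contributions of the end points. In the three situations above,
\[
\frac{{\cal G}(T,T)}{\sqrt{{\cal G}_1(2T)\,{\cal G}_2(2T)}}\sim F\,(\zeta T)^{-\frac{e^2}{4\pi^2}(\chi\coth\chi-1)}\,,\qquad F\ne0\,,\tag{34}
\]
with $\chi$ the relative rapidity of $\nabla E(P_1)$ and $\nabla E(P_2)$. This is the exponent of the eikonal vertex factor of Ref.~[8], once the self-energy factors of the two lines are included. The exponents in (33) and (34) also agree with the two found by resummation in Ref.~[9].

\vspace{1.0cm}
{\large\bf 6.\, Concluding Remarks}
\vspace{0.5cm}

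We have shown that the path-ordered phase factor carries the whole leading infrared singularity of the Green's functions of a recoiling charge, with any number of vertices and at any coupling. Recoil changes the finite form factors and the relation between momentum and velocity, but not the dependence of the exponents on the velocities. The spin coupling $M$ enters the exponents only through $\nabla E$. This proves, for the Hamiltonian (1), the spin independence which Pimentel and Tomazelli inferred from the asymptotic current.

The proof does not require the exponents to be small, because (19) extracts the phase factor exactly before anything is estimated. What is left is controlled by (8), which says that the true current differs little from the classical one in states close to the mass shell.

The result concerns a single charge with an ultraviolet cutoff and no pairs. It is not a theorem about the covariant field theory, for which perturbative arguments remain the only ones available. It excludes a null set of momenta and strictly real times, and it gives no rate for the limit (25). At strong coupling we have shown that the leading coefficient is non-zero for suitable states, but not for every prescribed state or vertex. An extension to several charges would also have to deal with the Coulomb phases.

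\vspace{1.0cm}
{\large\bf 7.\, References}
\vspace{0.5cm}

\begin{description}
\item[{[1]}] F. Bloch and A. Nordsieck, Phys. Rev. {\bf 52} (1937) 54;
\item[{[2]}] D. R. Yennie, S. C. Frautschi and H. Suura, Ann. Phys. {\bf 13} (1961) 379;
\item[{[3]}] S. Weinberg, Phys. Rev. {\bf 140} (1965) B516;
\item[{[4]}] G. Grammer and D. R. Yennie, Phys. Rev. {\bf D 8} (1973) 4332;
\item[{[5]}] V. Chung, Phys. Rev. {\bf 140} (1965) B1110;
\item[{[6]}] P. P. Kulish and L. D. Faddeev, Theor. Math. Phys. {\bf 4} (1970) 745;
\item[{[7]}] R. Kubo, Prog. Theor. Phys. {\bf 66} (1981) 1816;
\item[{[8]}] B. M. Pimentel and J. L. Tomazelli, ``Path-ordered Phase Factors in Scalar Quantum Electrodynamics'', arXiv preprint (September 1994);
\item[{[9]}] G. W. Semenoff and C. Waterfield, arXiv:2609.06224;
\item[{[10]}] A. Korneev and I. Frolov, arXiv:2612.38692;
\item[{[11]}] J. Fr\"ohlich, Ann. Inst. H. Poincar\'e {\bf A 19} (1973) 1;
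\item[{[12]}] A. Pizzo, Ann. Henri Poincar\'e {\bf 4} (2003) 439;
\item[{[13]}] T. Chen, J. Fr\"ohlich and A. Pizzo, arXiv:0709.2493 and arXiv:0709.2812;
\item[{[14]}] M. K\"onenberg and O. Matte, arXiv:1204.5123;
\item[{[15]}] D. Hasler and O. Siebert, arXiv:2207.09559;
\item[{[16]}] D. Hasler, B. Hinrichs and O. Siebert, arXiv:2302.06998;
\item[{[17]}] T. Miyao and H. Spohn, J. Funct. Anal. {\bf 256} (2009) 2123;
\item[{[18]}] N. Kemmer, Proc. Roy. Soc. {\bf A 173} (1939) 91;
\item[{[19]}] W. Dybalski and A. Pizzo, arXiv:1704.02924;
\item[{[20]}] M. Griesemer, E. H. Lieb and M. Loss, arXiv:math-ph/0007014;
\item[{[21]}] W. Feller, ``An Introduction to Probability Theory and Its Applications'', Vol.~II, 2nd ed., Wiley, New York, 1971, Sect.~XIII.5.
\end{description}

\end{document}
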